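# Completeness of coinduction for mixed expressions, by a weight that never increases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Pucella showed that two typed expressions of Kleene algebra with tests denote the same mixed language exactly when a finite syntactic bisimulation relates them. We give a short, self-contained proof. It replaces their inductive construction of automata by an integer weight. Differentiation never increases the weight, and there are only finitely many expressions of bounded weight up to associativity, commutativity and idempotence of +.

## 1. Introduction

The main result of Chen and Pucella [4, Theorem 7.1 and the paragraph after it] is the following. Definitions are in Section 2.

**Theorem.** *Let $e_1,e_2$ be mixed expressions of type $A\to\varnothing$. Then $M(e_1)=M(e_2)$ if and only if there is a finite syntactic bisimulation between $e_1$ and $e_2$. An algorithm decides whether this holds and, if it does, constructs the bisimulation.*

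The difficulty is finiteness. A syntactic bisimulation compares derivatives only up to associativity, commutativity and idempotence of $+$ (ACI). Distributivity and associativity of the product are not available. Moreover, tests commute, so differentiation can alter the right factor of a product while leaving a test in front of it.

**Previous proofs.** The proof in [4] builds an automaton for each expression by structural induction. For a product $e_1e_2$, its states have the form $f e_2+\sum tg+\sum g$. The verification is left to the reader. Soundness is deduced from a final-automaton theorem. I know of no other proof of this statement.

Kozen [5] gave a simpler coalgebraic theory that covers all of Kleene algebra with tests, with a PSPACE bound. He does so by changing the derivative: his consumes a complete test and a program together, whereas that of [4] consumes single literals. Maarand and Uustalu [6] treat derivatives with commuting letters in general. They prove finiteness of suitable quotients for star-connected expressions.

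For ordinary regular expressions, the standard finiteness proofs describe what iterated derivatives look like. They use closed forms [3], sums of partial derivatives [2], or a recursively built superset that is then shown to contain all derivatives [8, 9].

**What is new.** Our proof needs no description of iterated derivatives. Finiteness follows from two inequalities about a single differentiation (Lemma 3) and a count that does not mention derivatives (Lemma 4). We construct no automata for subexpressions, and we do not even need differentiation to respect ACI. The proof also shows that, with $n$ primitive tests, any number of differentiations raises the nesting depth of products and stars by at most $n+1$.

The closest precedent is due to Ancona and Ferrando [1], who bound the height of *partial* derivatives by a non-increasing invariant in order to estimate space usage. We add two ideas. Sums are not counted in the height, so the bound applies to full derivatives and yields finiteness modulo ACI. And the types pay for the extra height created by commuting tests. The product rule in Lemma 2 is the usual one for commuting letters (compare [6]), and the final step is standard coinduction [7]. No cited result is used in the proof.

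**A necessary convention.** When computing derivatives, Chen and Pucella simplify trivial occurrences of $0$ and $1$ without comment [4, Section 6]. We state the rules we use as (S) below. With no such simplification the theorem is false, as Section 6 shows. That section also shows that the proof covers the other natural ways of adopting the convention.

## 2. Definitions

### Mixed strings

Fix a possibly infinite set $\mathcal P$ of programs and a finite nonempty set $\mathcal B$ of primitive tests, and put $n=|\mathcal B|$. A *literal* is $b$ or $\bar b$ with $b\in\mathcal B$, and its *base* is $b$. A *letter* is a program or a literal.

Form a graph on the subsets of $\mathcal B$, with edges

$$\varnothing\xrightarrow{\ p\ }\mathcal B\quad(p\in\mathcal P),\qquad A\xrightarrow{\ l\ }A\setminus\{b\}\quad(l\text{ a literal with base }b\in A).$$

A letter $x$ is *enabled at* $A$ if it labels an edge leaving $A$. We write $A_x$ for the target of that edge.

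Let $W$ be the monoid of words in the letters, with adjacent literals allowed to commute. Its identity is $\epsilon$. Each element is uniquely of the form $t_0p_1t_1\cdots p_kt_k$, where the $p_i$ are programs and the *blocks* $t_i$ are possibly empty multisets of literals. In particular, $W$ is cancellative.

Permuting adjacent literals in a path gives a path with the same endpoints. A *mixed string of type* $A\to B$ is an element of $W$ that labels a path from $A$ to $B$. This restates the definition in [4]: along a path, the literals of a block have distinct bases, and a block between two programs uses every base. Concatenation of strings of composable types is the product in $W$.

### Mixed expressions

Mixed expressions are regular expressions built from the *leaves* $0$, $1$ and letters. They are typed as follows.

- $0:A\to B$ and $1:A\to A$. If $x$ is enabled at $A$, then $x:A\to A_x$.
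- If $e,f:A\to B$, then $e+f:A\to B$.
- If $e:A\to B$ and $f:B\to C$, then $e\cdot_B f:A\to C$.
- If $e:A\to A$, then $e^*:A\to A$.

As in [4], derivatives act on type derivations. We record the derivation by the label $B$ on each product.

The language $M(e)\subseteq W$ is defined as usual: $M(0)=\varnothing$, $M(1)=\{\epsilon\}$, $M(x)=\{x\}$, and the operations are union, product and star. By induction, if $e:A\to B$, then every element of $M(e)$ has type $A\to B$.

Let $\hat\epsilon(e)$ be $1$ if $\epsilon\in M(e)$ and $0$ otherwise. It is computed recursively: it is $0$ on $0$ and on letters, $1$ on $1$ and on stars, "or" on sums, and "and" on products.

### Derivatives

Whenever a clause below forms a sum or a product, we simplify it by

$$0+0=0,\qquad 0\cdot f=f\cdot 0=0,\qquad 1\cdot f=f. \tag{S}$$

Each rule replaces an expression by one of its operands, and preserves its type and language.

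For a program $p$, put $T_pe=\hat\epsilon(e)$. For a literal $l$ with base $b$, let $T_l$ send programs to $0$, fix the other leaves, and satisfy

$$T_l(e+f)=T_le+T_lf,\qquad T_l(e\cdot_Bf)=T_le\cdot_{B\setminus\{b\}}T_lf,\qquad T_l(e^*)=(T_le)^*.$$

This is the operator $\hat T$ of [4], with its effect on labels made explicit.

Consider an expression with source type $A$, and a letter $x$ enabled at $A$. The derivative $D_x$ sends the leaf $x$ to $1$ and all other leaves to $0$. Further,

$$D_x(e+f)=D_xe+D_xf,\qquad D_x(e^*)=D_xe\cdot_A e^*,$$

$$D_x(e\cdot_Bf)=\begin{cases}D_xe\cdot_Bf+T_xe\cdot_{B_x}D_xf&\text{if $x$ is enabled at $B$,}\\ D_xe\cdot_Bf&\text{otherwise.}\end{cases}$$

These are the clauses for $\hat D_p$ and $\hat D_l$ in [4], written together.

### Syntactic bisimulations

Let $\approx$ be the congruence generated by the ACI laws for $+$. It preserves languages. It is decidable, by recursively flattening sums, sorting them and removing duplicates. We apply it to pairs componentwise.

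A *syntactic bisimulation* between $e_1,e_2:A\to\varnothing$ is a family $(R_B)_{B\subseteq\mathcal B}$, where $R_B$ is a set of pairs of expressions of type $B\to\varnothing$, such that:

1. $(e_1,e_2)\in R_A$.
2. If $(f,g)\in R_B$ and $x$ is enabled at $B$, then $(D_xf,D_xg)$ is $\approx$-equivalent to a pair in $R_{B_x}$.
3. If $(f,g)\in R_\varnothing$, then $\hat\epsilon(f)=\hat\epsilon(g)$.

It is *finite* if every $R_B$ is finite.

## 3. Derivatives are correct

For $K\subseteq W$, put $x^{-1}K=\{\sigma:x\sigma\in K\}$. For a program $p$, put $K^p=K\cap\{\epsilon\}$. For a literal $l$, let $K^l$ be the set of elements of $K$ that contain no program.

**Lemma 1.** *If $e:A\to B$ and $x$ is enabled at both $A$ and $B$, then $M(T_xe)=M(e)^x$ and $T_xe:A_x\to B_x$.*

*Proof.* If $x$ is a program, both claims are immediate, since $A_x=B_x=\mathcal B$. Let $x$ be a literal with base $b$. The first claim holds because $K\mapsto K^x$ preserves union, product and star.

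For the second, we show by induction that if $e:A\to B$ and $b\in B$, then

$$T_xe=0,\qquad\text{or}\qquad b\in A\ \text{ and }\ T_xe:A\setminus\{b\}\to B\setminus\{b\}.$$

This suffices because $0$ has every type. The statement is clear for leaves. For a sum, either both summands are sent to $0$ and (S) gives $0$, or $b\in A$ and both images have the required type. For a product, (S) gives $0$ if either factor is sent to $0$. Otherwise, apply the hypothesis to the right factor and then to the left. For a star, $A=B$, and the image of the operand has the required type in either case. ∎

**Lemma 2.** *If $e:A\to C$ and $x$ is enabled at $A$, then $D_xe:A_x\to C$ and $M(D_xe)=x^{-1}M(e)$.*

*Proof.* The type follows by induction from the clauses and Lemma 1. For the language, we use the identity

$$x^{-1}(KL)=(x^{-1}K)L\ \cup\ K^x(x^{-1}L)\qquad(K,L\subseteq W). \tag{1}$$

The inclusion $\supseteq$ holds because elements of $K^x$ commute with $x$. Conversely, let $x\sigma=uv$ with $u\in K$ and $v\in L$. If $x$ is a program, then either $u$ begins with $x$, or $u=\epsilon$ and $v$ begins with $x$. If $x$ is a literal, then either it lies in the first block of $u$, or $u$ contains no program and $x$ lies in the first block of $v$. In each case, cancelling $x$ puts $\sigma$ in the right side of (1).

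Now use induction on the expression. Leaves and sums are immediate.

For $e\cdot_Bf$, apply (1) and Lemma 1. If $x$ is not enabled at $B$, then no path from $B$ starts with $x$, so the second term of (1) is empty.

For $e^*$, put $K=M(e)\setminus\{\epsilon\}$, so that $M(e^*)=\{\epsilon\}\cup K\,M(e^*)$. Literals strictly shrink the current subset, so every nonempty closed path contains a program. Hence $K^x=\varnothing$, and (1) gives $x^{-1}M(e^*)=(x^{-1}M(e))\,M(e^*)$. ∎

## 4. There are finitely many derivatives

Define the *height* $h$ and the *weight* $w$ of an expression as follows.

| expression | $h$ | $w$ |
|---|---|---|
| leaf | $0$ | $0$ |
| $e+f$ | $\max\{h(e),h(f)\}$ | $\max\{w(e),w(f)\}$ |
| $e\cdot_Bf$ | $1+\max\{h(e),h(f)\}$ | $\max\{1+w(e),\ 1+\lvert B\rvert+h(f),\ w(f)\}$ |
| $e^*$ | $1+h(e)$ | $\max\{1+w(e),\ 1+n+h(e^*)\}$ |

The key term is $|B|+h(f)$. Reading a literal from the right factor may raise its height by one, but it also removes one element from $B$.

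Induction on the table gives

$$h(e)\le w(e)\le h(e)+n+1. \tag{2}$$

Each entry is monotone in $|B|$ and in the heights and weights of the operands. An operand never has greater height or weight than the whole expression, so (S) increases neither. The operator $T_p$ returns a leaf, while $T_l$ only changes leaves, shrinks labels and applies (S). Therefore

$$h(T_xe)\le h(e),\qquad w(T_xe)\le w(e). \tag{3}$$

**Lemma 3.** *Whenever $D_xe$ is defined, $h(D_xe)\le h(e)+1$ and $w(D_xe)\le w(e)$.*

*Proof.* We use induction. Leaves and sums are immediate.

*Height.* In $D_x(e\cdot_Bf)$, each of the factors $D_xe$, $f$, $T_xe$, $D_xf$ that occurs has height at most $h(e\cdot_Bf)$. In $D_x(e^*)$, both factors have height at most $h(e^*)$. Forming the products adds at most one.

*Weight.* For a star,

$$w(D_xe\cdot_Ae^*)\le\max\{1+w(e),\ 1+n+h(e^*),\ w(e^*)\}=w(e^*).$$

For a product, the summand $D_xe\cdot_Bf$ has weight at most $w(e\cdot_Bf)$ by monotonicity. Suppose the second summand is present. If $x$ is a program, (S) makes that summand $0$ or $D_xf$, which has weight at most $w(f)\le w(e\cdot_Bf)$. If $x$ is a literal, then $|B_x|=|B|-1$, so (3) and the induction hypothesis give

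$$w(T_xe\cdot_{B_x}D_xf)\le\max\{1+w(e),\ 1+(|B|-1)+(h(f)+1),\ w(f)\}=w(e\cdot_Bf).\qquad∎$$

**Lemma 4.** *Over a finite set of letters, the expressions of height at most $k$ fall into finitely many $\approx$-classes.*

*Proof.* Such an expression is a sum of one or more terms. Each term is a leaf, or a product or star of expressions of height less than $k$. There are finitely many leaves and labels, so by induction on $k$ these terms fall into finitely many classes. By ACI, the class of a sum is determined by the set of classes of its terms. ∎

**Corollary 5.** *Every iterated derivative of a typed expression $e$ has height at most $h(e)+n+1$. These derivatives fall into finitely many $\approx$-classes.*

*Proof.* By (2) and Lemma 3, an iterated derivative $f$ satisfies $h(f)\le w(f)\le w(e)\le h(e)+n+1$. It uses only letters of $e$, so Lemma 4 applies. ∎

## 5. Proof of the theorem

**Soundness.** Let $(R_B)$ be a syntactic bisimulation between $e_1$ and $e_2$. We show by induction on the number of letters of $\sigma\in W$ that, for all $B$ and all $(f,g)\in R_B$,

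$$\sigma\in M(f)\iff\sigma\in M(g).$$

If $\sigma$ does not have type $B\to\varnothing$, both sides are false, so assume it does. If $\sigma=\epsilon$, then $B=\varnothing$ and condition 3 applies. Otherwise $\sigma=x\tau$ with $x$ enabled at $B$. By condition 2 and the induction hypothesis, $\tau\in M(D_xf)$ if and only if $\tau\in M(D_xg)$. Lemma 2 completes the step. Condition 1 now gives $M(e_1)=M(e_2)$.

**Completeness and decidability.** Start with only the pair $(e_1,e_2)$, placed in $R_A$. For each pair $(f,g)$ placed in some $R_B$, and each $x$ enabled at $B$, add $(D_xf,D_xg)$ to $R_{B_x}$ unless an equivalent pair is already there. All programs absent from $e_1$ and $e_2$ give the same derivatives, so at most one of them needs to be tried.

By Corollary 5, the process stops. The result is a finite family, correctly typed by Lemma 2, that satisfies conditions 1 and 2.

If $M(e_1)=M(e_2)$, then by Lemma 2 the two members of every pair have the same language. So condition 3 holds, and the family is a finite syntactic bisimulation. Conversely, if condition 3 holds, soundness gives $M(e_1)=M(e_2)$. Checking condition 3 therefore decides equivalence. ∎

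## 6. Remarks on the conventions

This section is not needed for the proof.

**Some simplification is necessary.** Take $\mathcal B=\{b\}$ and apply the clauses of [4] with no simplification. Two things fail.

*Derivatives can be untypeable.* Let $e=(b\cdot p)\cdot b$, of type $\{b\}\to\varnothing$. Then

$$D_be=(1\cdot p)\cdot b+(b\cdot0)\cdot1.$$

In this expression, an occurrence of $b$ is reached from the root by passing only to summands and left factors. That property is invariant under ACI, and it forces $b$ to belong to the source type. So no equivalent expression has type $\varnothing\to\varnothing$, and there is no syntactic bisimulation even between $e$ and itself. The zero laws in (S) remove this problem.

*There can be infinitely many classes of derivatives.* Let $e=(p\cdot b)^*$, let $g=D_pe=(1\cdot b)\cdot e$, and write $\Delta f=D_p(D_bf)$. Since $D_bg=(0\cdot b+1\cdot1)\cdot e$, the expression $\Delta g$ has the summand $1\cdot g$. Whenever $f$ has a summand $1\cdot f'$, the expression $\Delta f$ has the summand $1\cdot\Delta f'$. Hence $\Delta^{m+1}g$ has the summand $1\cdot\Delta^mg$ for every $m$. The heights are therefore unbounded, and height is invariant under ACI. The unit law in (S) removes this problem. For ordinary regular expressions it is likewise avoided by a conditional product rule [6] or by simplifying constructors [8].

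**Other forms of the convention.** One may add $f+0=0+f=f$ and $f\cdot1=f$ to (S). These rules also replace an expression by an operand and preserve type and language, so the proof is unchanged.

Alternatively, one may leave derivatives unsimplified and add (S), with any other language-preserving laws, to the equivalence in condition 2. The unsimplified derivative equals ours modulo (S), so the finite family built in Section 5 is still a bisimulation. Soundness uses only that the equivalence preserves languages. Thus the theorem holds in that form too.

**Two details of [4].** The typing rule for programs is printed in the arXiv version as $p:\varnothing\to B$. We read it as $p:\varnothing\to\mathcal B$, as Section 2 and Proposition 5.1 of that paper require.

The assumption $\mathcal B\ne\varnothing$ is also implicit there, since otherwise no mixed string contains two programs. With our definition by paths, the proof works for $\mathcal B=\varnothing$ as well. Corollary 5 is then Brzozowski's finiteness theorem for ordinary regular expressions.
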